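\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\case}[1]{\subsubsection*{\underline{#1}}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{First order ODEs, Linear Transformations and the Number of Meromorphic Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ODE $y'=f_n(x)\,y^n+\dots+f_0(x)$ of degree $n\ge3$, with arbitrary
meromorphic coefficients, is shown to have fewer than $10n^2$ solutions
meromorphic in the plane. The bound does not involve the coefficients. For
polynomial coefficients this settles the problem, arising from work of
Gundersen and Laine, of bounding the number of solutions in terms of $n$ alone.
The proof attaches to an equation and a set of its solutions an invariant of
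the linear transformations $y=p(x)\,\tilde y+q(x)$, and shows that this
invariant vanishes when the set is large. The equation then belongs to the
Bernoulli class, where the exact maximum can be computed. Over an algebraic
function field, the method gives a bound linear in the genus.
\end{abstract}

\section{Introduction}

A first order ODE has a one-parameter family of solutions near each ordinary
point, but few of them need be single valued. Among the equations
\begin{equation}\label{ode}
y'=\Psi(x,y)\equiv f_n(x)\,y^n+\dots+f_1(x)\,y+f_0(x),\qquad f_n\not\equiv0,
\end{equation}
the linear and Riccati ones are special in this respect: for instance, every
solution of $y'=-y^2$ is rational. For $n\ge3$, which includes the Abel
equations, solutions acquire movable branch points. It is then natural to ask
how many solutions can avoid branching altogether.

When the $f_k$ are rational and $n\ge3$, every meromorphic solution is
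rational, by Malmquist's theorem \cite{malmquist}. Gundersen and Laine
\cite{gl} showed in 1985 that for polynomial coefficients there are only
finitely many. Gundersen \cite{g08} later bounded their number in terms of $n$
and the number of distinct zeros of $f_n$. Whether $n$ alone suffices has, to
our knowledge, remained open; see \cite{g08} and the problem list \cite{g17}.

Related work shows the same dependence on the coefficients, or treats special
families. Eremenko \cite{eremenko} bounded the degrees of the rational
solutions of any fixed first order equation. Bravo, Calder\'on, Fern\'andez and
Ojeda \cite{bravo} bounded the number of rational solutions of
$y'=f_3y^3+f_2y^2$ with polynomial coefficients, by a quantity which in general
grows with $\deg f_3$. Cima, Gasull and Ma\~nosas \cite{cgm} found the maximal
number of polynomial solutions for Bernoulli equations and some integrable Abel
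equations. For coefficients rational in $e^x$, the form of the meromorphic
solutions is studied in \cite{zmy}.

The difficulty is that distinct solutions can meet at the singular points of
the equation, and each such point gives them a new way to differ. One would
like an argument which
\begin{itemize}
\item is insensitive to the number and the nature of the singular points;
\item applies to transcendental coefficients, for which there may be infinitely
many such points;
\item respects the linear transformations
\begin{equation}\label{tr}
y=p(x)\,\tilde y+q(x),\qquad p\not\equiv0,
\end{equation}
with $p,q$ meromorphic, since these change neither $n$ nor the number of
meromorphic solutions.
\end{itemize}

The last requirement suggests the method. Cheb-Terrab and Kolokolnikov
\cite{ck} considered a different problem, that of recognizing the equations
which a linear transformation makes separable. Instead of solving for the
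transformation, they read a normalizing change of variables off the ratio
$\Psi_{yy}/\Psi_{yyy}$, and are left with a test on invariants. This works as
soon as $\Psi_{yyy}\ne0$, that is, beyond the Riccati case. We normalize in the
same way, and then let the solutions themselves supply the one scale factor
which remains free. The result is an invariant $J$ which, when there are many
solutions, has no poles however singular the equation is. This forces the
equation into a class with a linear symmetry, and yields the bound $10n^2$.

Three other ingredients are borrowed. The relative invariants of (\ref{ode})
go back to Liouville and Appell \cite{appell}. The determinant estimate of
sec.~\ref{interp} is Fekete's argument for the transfinite diameter
\cite{fekete}. Constructing a differential which must vanish, and passing from
rational to meromorphic functions by the lemma on the logarithmic derivative,
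is a standard strategy, used for example in Vojta's work on B\"uchi's problem
\cite{vojta}. The new step is the local estimate for $J$, Lemma~\ref{order}.

Sec.~\ref{main} constructs $J$, proves the bound and gives examples. The
Bernoulli class, on which $J$ carries no information, is treated in
sec.~\ref{bernoulli}. Sec.~\ref{discussion} collects the numbers, draws some
consequences and extends the bound to algebraic function fields. The
conclusions state what remains undecided.

\section{Linear transformations and invariants}\label{main}

From now on $n\ge3$. The ratio of the two highest derivatives of $\Psi$ is
\begin{equation}
\frac{\partial_y^{\,n-1}\Psi}{\partial_y^{\,n}\Psi}=y+\frac{f_{n-1}}{n f_n},
\end{equation}
which for $n=3$ is the ratio used in \cite{ck}. Taking it as the new unknown is
a transformation (\ref{tr}) after which $f_{n-1}=0$. We call such an equation
{\it centred}. The scalings $y=p\,\tilde y$ keep it centred, and act by
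\begin{equation}\label{scale}
\tilde f_k=p^{k-1}f_k\quad(k\ne1),\qquad \tilde f_1=f_1-p'/p .
\end{equation}
Thus the coefficients $f_m$ with $0\le m\le n-2$, $m\ne1$, are relative
invariants. When they all vanish we say that the equation is in the {\it
Bernoulli class}.

Suppose instead that one of these $f_m$ is not zero, and fix it. Given distinct
solutions $y_1,\dots,y_N$ of the centred equation, put
\begin{equation}\label{J}
M=N(N-1),\qquad \Delta=\prod_{i\ne j}(y_i-y_j),\qquad
J=\bigl(f_n^{4n-1}f_m\bigr)^{M}\,\Delta^{\,n(4n-5)+m}.
\end{equation}
A scaling multiplies $\Delta$ by $p^{-M}$, and
$(4n-1)(n-1)+(m-1)=n(4n-5)+m$. So $J$ is a nonzero function which scalings
leave unchanged.

\begin{theorem}\label{thm}
Let $n\ge3$ and let $f_0,\dots,f_n$ be meromorphic in $\C$, with
$f_n\not\equiv0$. Then $(\ref{ode})$ has fewer than $10n^2$ solutions
meromorphic in $\C$.
\end{theorem}

\pf For the Bernoulli class we prove the bound $4n-3$ in
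sec.~\ref{bernoulli}. Suppose then that the equation is centred, that
$f_m\not\equiv0$, and that it has $N=10n^2$ distinct solutions. We use two
estimates for $J$, proved in secs.~\ref{local} and \ref{modulus}. The first
concerns its order at a point.

\begin{lemma}\label{order}
Consider a centred equation $dy/dt=\Psi$ with coefficients in $\C((t))$,
$f_nf_m\ne0$, and $N\ge10n^2$ distinct solutions in $\C((t))$. If $v$ denotes
the order in $t$, then
$$
\frac{v(J)}{M}\ge\frac3{10}\,s,\qquad\mbox{where}\qquad
s=\frac{v(\Delta)}{M}-\min_{i\ne j}v(y_i-y_j)\ge0 .
$$
\end{lemma}

The second concerns its modulus. Let $L(x)$ be the largest of $1$ and the
numbers $|g'(x)/g(x)|$, where $g$ runs over the nonzero $y_i$ and the
differences $y_i-y_j$, $i\neq j$.

\begin{lemma}\label{size}
There is a constant $C$, depending only on $n$ and $N$, such that outside a
discrete set of points $x$,
$$
\frac{\log|J|}{M}\le-\frac3{10}\,s^*+4n\log L+C,\qquad\mbox{where}\qquad
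s^*=\log\max_{i\ne j}|y_i-y_j|-\frac{\log|\Delta|}{M}\ge0 .
$$
\end{lemma}

Scale the equation so that $y_1-y_2=1$. The differences $z_i=y_i-y_1$ satisfy
$z'=\Psi(x,z+y_1)-y_1'$. The right-hand side is a polynomial of degree $n$ in
$z$, whose two leading coefficients are $f_n$ and $nf_ny_1$, and which takes
the value $z_i'$ at $z_i$. By Lagrange interpolation, $y_1$ is therefore a
rational expression, with constant coefficients, in the $z_i$ and $z_i'$. So is
every $y_i$. There are two cases.

\case{Case: all the differences $y_i-y_j$ are rational}

Then the $y_i$ are rational, and by interpolation so are the $f_k$. By
Lemma~\ref{order}, the rational function $J$ has no finite pole. Passing to the
variable $t=1/x$ multiplies each $f_k$ by $-x^2$, so the same lemma shows that
$x^{8nM}J$ is finite at infinity. Hence $J=0$, a contradiction.

\case{Case: some difference is transcendental}

Let $T(r)$ be the largest of the Nevanlinna characteristics $T(r,y_i-y_j)$, so
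that $\log r=o(T(r))$. We recall \cite{hayman} that, for $g\not\equiv0$
meromorphic and $r\to\infty$ outside a set of finite measure,
$$
m(r,g'/g)=O(\log^+T(r,g)+\log r),\qquad T(r,g')\le2T(r,g)+m(r,g'/g).
$$
The interpolation remark gives $T(r,y_i)=O(T(r))$ outside such a set. Writing
$\langle\cdot\rangle$ for the mean over $|x|=r$, we get
$\langle\log L\rangle=o(T(r))$ outside a set of finite measure.

For $r\ge1$ put $\ell(x)=\log^+(r/|x|)$ if $x\ne0$, and $\ell(0)=\log r$. Let
$v_x$ be the order at $x$, and $s(x)$ the corresponding value of $s$. Jensen's
formula says that $\sum_x v_x(g)\ell(x)-\langle\log|g|\rangle$ does not depend
on $r$. Applying it to $J$ and using both lemmas,
\begin{equation}\label{jensen}
\frac3{10}\Bigl(\sum_x s(x)\ell(x)+\langle s^*\rangle\Bigr)
\le4n\langle\log L\rangle+O(1).
\end{equation}
Applying it to $\Delta$, the bracket equals
$$
-\sum_x\ell(x)\min_{i\ne j}v_x(y_i-y_j)
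+\bigl\langle\log\max_{i\ne j}|y_i-y_j|\bigr\rangle+O(1).
$$
Since $y_1-y_2=1$, the first term is at least the counting function of the
poles of any $y_i-y_j$, and the second is at least $m(r,y_i-y_j)$. So the
bracket is at least $T(r)+O(1)$, and (\ref{jensen}) gives $T(r)=o(T(r))$
outside a set of finite measure. This is again a contradiction. \done

It remains to prove the two lemmas.

\subsection{Two facts on interpolation}\label{interp}

Here we work either in $\C$, or in the field of Puiseux series in $t$ with the
absolute value $|\cdot|=e^{-v}$. Let $w_1,\dots,w_N$ be distinct, with
$N\ge10n^2$. Assume $|w_i|\le2$ in the complex case and $|w_i|\le1$ in the
Puiseux case, and put
\begin{equation}\label{u}
u=-\frac1M\sum_{i\ne j}\log|w_i-w_j| .
\end{equation}

\noindent{\bf (a)} {\it Let $P$ be a polynomial of degree $n$ with
$|P(w_i)-P(w_j)|\le|w_i-w_j|$ for all $i,j$. Then all but at most $n$ of the
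points satisfy $|P'(w_i)|\le n$ in the complex case, and $|P'(w_i)|\le1$ in the
Puiseux case.}

\smallskip
It suffices to find one such point among any $n+1$ of them. Let $\omega$ be the
monic polynomial with these $n+1$ roots, and let $c$ be a root at which
$|\omega'|$ is smallest. The polynomial $R(w)=(P(w)-P(c))/(w-c)$ has degree
$n-1$, so the sum of $R/\omega'$ over the roots of $\omega$ is zero. Hence
$$
P'(c)=R(c)=-\sum_{\omega(c')=0,\ c'\ne c}R(c')\,\frac{\omega'(c)}{\omega'(c')},
$$
and each of the $n$ terms has absolute value at most $1$.

\medskip
\noindent{\bf (b)} {\it Let $Q$ be monic of degree $d\ge1$, and let $h\ge0$. If
$|Q(w_i)|\le e^{-h}$ for $N'\ge d$ of the points, then}
\begin{equation}\label{fek}
u\ge\frac hd\,\frac{N'(N'-d)}{N(N-1)}-C,
\end{equation}
{\it where $C=0$ in the Puiseux case, and $C$ depends only on $N$ in the
complex case.}

\smallskip
Indeed, in the Vandermonde determinant of these $N'$ points we may replace
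$w^k$ by the monic polynomial $w^rQ(w)^q$, where $k=qd+r$ and $0\le r<d$. The
corresponding column is then bounded by $e^{-qh}$, times $2^r$ in the complex
case. Let $N_r$ be the number of $k\in[0,N')$ congruent to $r$. By
Cauchy--Schwarz, the sum of the exponents $q$ is
$$
\frac12\sum_rN_r(N_r-1)\ge \frac{N'(N'-d)}{2d}.
$$
The differences not appearing in the determinant are bounded by $4$ in the
complex case and by $1$ in the Puiseux case. This gives (\ref{fek}).

\smallskip
We shall mostly use (b) with $d\le n-2$ and $N'\ge N-3n$. Then
$N'(N'-d)/M\ge1-7n/N\ge(n-0.7)/n$. Since $(n-0.7)(n-1.3)\ge n(n-2)$, we obtain
\begin{equation}\label{fek2}
h\le(n-1.3)\,(u+C).
\end{equation}

\subsection{The order of $J$: proof of Lemma~\ref{order}}\label{local}

Extend $v$ and $\theta=t\,d/dt$ to the algebraically closed field of Puiseux
series. Let $\cO=\{v\ge0\}$, and let a bar denote reduction from $\cO$ to $\C$.
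We have $\overline{\theta g}=0$ for $g\in\cO$, and
$\overline{\theta g/g}=v(g)$ for $g\ne0$.

\medskip\noindent{\it Normalization.} Put $y=t^{\rho_0}w$, with
$$
\rho_0=\min\Bigl\{-\frac{v(tf_n)}{n-1},\ \frac{v(f_k/f_n)}{n-k}\ \ (0\le k\le n-2)\Bigr\}.
$$
The equation becomes $\theta w=P(w)=\sum a_kw^k$, where
$a_k=t^{1+(k-1)\rho_0}f_k$ for $k\ne1$ and $a_1=tf_1-\rho_0$. The choice of
$\rho_0$ ensures that $\kappa=-v(a_n)$ is nonnegative and that
$v(a_k)\ge-\kappa$ for all $k$. If $\kappa>0$, equality holds for some
$k\le n-2$.

Every solution $w_i$ lies in $\cO$, since otherwise $a_nw_i^n$ would have
smaller order than every other term of the equation. So $u$, given by
(\ref{u}), satisfies $u\ge s$. As $J$ is invariant under scalings,
\begin{equation}\label{e}
\frac{v(J)}M=(4n-1)\,v(a_n)+v(a_m)-4n+\bigl(n(4n-5)+m\bigr)u .
\end{equation}
The right-hand side is at least $n(4n-5)u-4n(\kappa+1)$. Therefore
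$v(J)/M\ge nu/5\ge3u/10$ whenever
\begin{equation}\label{goal}
\kappa+1\le(n-1.3)\,u .
\end{equation}
We shall see that (\ref{goal}) holds except in two situations, which can be
described exactly.

\medskip\noindent{\it Clusters.} The roots $\xi$ of $P'$ lie in $\cO$, and
$v(P'(w))=-\kappa+\sum_\xi v(w-\xi)$, roots being counted with multiplicity.
Hence the set $\Lambda=\{w:v(P'(w))\ge0\}$ is a disjoint union of finitely many
discs $D=\{w: v(w-c)\ge\rho\}$. Here $\rho=\rho_D\ge0$ is the least number for
which
\begin{equation}\label{disc}
\sum_\xi\min\bigl(\rho,\,v(c-\xi)\bigr)=\kappa .
\end{equation}
Each disc contains $d_D\ge1$ roots of $P'$, and $\sum d_D=n-1$. If $\kappa>0$,
then every $\rho_D$ is positive. If $\kappa=0$, the only disc is $\cO$, with
$d_D=n-1$. Since $P(w_i)-P(w_j)=\theta(w_i-w_j)$, fact (a) shows that at most
$n$ solutions lie outside $\Lambda$.

Suppose that $D$ contains a solution, and take it as the centre $c$. In the
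coordinate $z=t^{-\rho}(w-c)$ the equation reads
$$
\theta z=P_D(z)\equiv t^{-\rho}\bigl(P(c+t^\rho z)-P(c)\bigr)-\rho z .
$$
Here $P_D(0)=0$ and $P_D'(z)=P'(c+t^\rho z)-\rho$. By (\ref{disc}),
$P_D\in\cO[z]$, and $\bar P_D$ has degree $d_D+1\ge2$. Each solution in $D$
reduces to a root of $\bar P_D$. Solutions with the same reduction form a {\it
class}, so $D$ contains at most $d_D+1$ classes. A class with at least two
members will be called a {\it cluster}.

If $z_i\ne z_j$ belong to a cluster, reducing
$\theta(z_i-z_j)/(z_i-z_j)=(P_D(z_i)-P_D(z_j))/(z_i-z_j)$ gives
\begin{equation}\label{depth}
v(z_i-z_j)=\bar P_D'(\bar z_i).
\end{equation}
This positive number is thus the same for all pairs in the cluster. We call it
the {\it depth} $\delta$ of the cluster. Clusters have three properties.

\begin{enumerate}
\item[(i)] {\it $D$ contains at most $d_D$ clusters.} Otherwise, by
(\ref{depth}), all roots of $\bar P_D$ would be simple, with $\bar P_D'>0$ at
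each. But then the sum of $1/\bar P_D'$ over the roots would not be zero, as it
must be in degree at least $2$.

\item[(ii)] {\it If $D$ contains at least two classes, each depth is an
integer.} Take $y_i,y_j$ in the cluster and $y_l$ in another class of $D$. Then
$\delta$ is the order of $(y_i-y_j)/(y_i-y_l)\in\C((t))$.

\item[(iii)] {\it In all cases $d_D\,\delta$ is an integer.} Write $d=d_D$. The
element $P_D^{(d+1)}(z_i)\,(z_i-z_j)^d$ has order $d\delta$. Since $d+1\ge2$,
it is unchanged by linear transformations, and so equals
$t\,\partial_y^{d+1}\Psi(t,y_i)\,(y_i-y_j)^d\in\C((t))$.
\end{enumerate}

\noindent At most $n+\sum(d_D+1)<3n$ solutions belong to no cluster. We now
distinguish three cases.

\case{Case $\kappa>0$}

Start from the monic polynomial $P'/(na_n)$, and move its roots inside each
disc $D$ containing a cluster, as follows. If $D$ has a single class, move all
$d_D$ roots to one solution of that class. If it has several classes, move one
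root to a solution in each cluster; this is possible by (i). Call the resulting
polynomial $Q$.

Let $w_i$ belong to a cluster in $D$. By (iii) or (ii), the roots of $Q$ in $D$
contribute at least $d_D\rho_D+1$ to $v(Q(w_i))$. By (\ref{disc}), the other
roots contribute $\kappa-d_D\rho_D$. Hence $v(Q(w_i))\ge\kappa+1$.

One root can be discarded. The reduction of $P/a_n$ is monic, centred and
different from $w^n$, so it has at least two distinct roots. It therefore has a
critical point which is not a root. This point is the reduction of a root $\xi$
of $P'$. All solutions reduce to roots, because
$v(P(w_i)/a_n)=v(\theta w_i)+\kappa>0$. So $v(w_i-\xi)=0$ for all $i$. The disc
containing $\xi$ has $\rho_D>0$, hence contains no solution, and $\xi$ has not
been moved.

Applying (\ref{fek2}) to $Q/(w-\xi)$, with $h=\kappa+1$, gives (\ref{goal}).

\case{Case $\kappa=0$, with a single class}

Here $u=\delta$, and $(n-1)\delta$ is a positive integer by (iii). If
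$(n-1)\delta\ge2$, then (\ref{goal}) holds.

Otherwise $\delta=1/(n-1)$, and we call the point {\it ordinary}. All the
differences have the same order, so $s=0$. Scale the equation by $y_1-y_2$. The
new solutions $y_i/(y_1-y_2)=w_i/(w_1-w_2)$ lie in $\C((t))$ and have order at
least $-\delta>-1$. So they lie in $\C[[t]]$, as do their derivatives, and
their constant terms are distinct. By Lagrange interpolation the new
coefficients lie in $\C[[t]]$. Thus $v(J)\ge0$, as required.

\case{Case $\kappa=0$, with several classes}

There are at most $n$ classes. Let $c_1,\dots,c_b$ be one solution from each
cluster. By (i) and (ii), $1\le b\le n-1$ and the depths $\delta_j$ are
positive integers.

If $b\le n-2$, apply (\ref{fek2}) to $Q=\prod(w-c_j)$ with $h=1$. This gives
(\ref{goal}).

If $b=n-1$, at most one solution belongs to no cluster. Suppose that some
depth, say $\delta_1$, is at least $2$. Apply (\ref{fek}) to
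$Q=(w-c_1)\prod_{j\ge2}(w-c_j)^2$, with $d=2n-3$, $h=2$ and $N'=N-1$:
$$
u\ge\frac{1-(2n-2)/N}{n-1.5}\ge\frac{n-0.2}{n(n-1.5)}\ge\frac1{n-1.3}.
$$
This is again (\ref{goal}).

There remains the possibility that $b=n-1$ and all depths equal $1$. We call
such a point {\it symmetric}. Now (\ref{fek}), applied to $\prod(w-c_j)$, gives
only
\begin{equation}\label{weak}
u\ge\frac{1-n/N}{n-1}\ge\frac{n-0.1}{n(n-1)} .
\end{equation}
The loss is made up by the invariant $f_m$, for we claim that $v(a_m)\ge2$.

Two solutions in different classes have $v(y_i-y_j)=\rho_0$. So $\rho_0$ is an
integer, and the $w_i$ and $a_k$ lie in $\C[[t]]$. Write
$P=\bar P+tP_1+O(t^2)$, where $P_1\in\C[w]$. Write also
$\bar P=a\,(w-c_0)\,G$, where $G=\prod(w-\bar c_j)$ and $a,c_0\in\C$. By
(\ref{depth}), $\bar P'(\bar c_j)=1$ for all $j$. The polynomial
$a(w-c_0)G'-1$, of degree $n-1$, thus vanishes at the roots of $G$, and must
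equal $a(n-1)G$. Expanding this identity in powers of $w-c_0$ gives
$$
G=(w-c_0)^{n-1}-\frac1{a(n-1)} .
$$
Since $P$ is centred, $c_0=0$. Hence $\bar P=a\,w\,G$ involves only $w^n$ and
$w$.

Next substitute $c_j=\bar c_j+\beta t+O(t^2)$ in the equation. The terms in $t$
give $\beta=\bar P'(\bar c_j)\beta+P_1(\bar c_j)$, so $P_1(\bar c_j)=0$.
Therefore $G$ divides $P_1$. As $P_1$ has degree at most $n$ and no term in
$w^{n-1}$, it is a constant multiple of $wG$. So $P_1$ too involves only $w^n$
and $w$, which proves the claim.

Finally, (\ref{e}) and (\ref{weak}) give
$$
\frac{v(J)}M\ge n(4n-5)u-(4n-2)
\ge\Bigl(4n-5-\frac{(4n-2)(n-1)}{n-0.1}\Bigr)nu
=\frac{n\,(0.6n-1.5)}{n-0.1}\,u\ge\frac3{10}\,u .
$$
This completes the proof of Lemma~\ref{order}. \done

For later use, note that $u>1/n$ both under (\ref{goal}) and under
(\ref{weak}). Thus
\begin{equation}\label{gain}
v(J)/M>\frac3{10n}\quad\mbox{at every point which is not ordinary.}
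\end{equation}

\subsection{The modulus of $J$: proof of Lemma~\ref{size}}\label{modulus}

Fix $x$ away from the zeros and poles of the nonzero functions involved. Below,
$C$ denotes constants depending only on $n$ and $N$. Put
$$
R=\max\Bigl\{|L/f_n|^{1/(n-1)},\ |f_k/f_n|^{1/(n-k)}\ \ (0\le k\le n-2)\Bigr\},
$$
and let $w_i=y_i(x)/R$ and $P(w)=\Psi(x,Rw)/(LR)=\sum a_kw^k$. Then
$\kappa=\log|a_n|$ is nonnegative and $|a_k|\le|a_n|$ for all $k$. If
$\kappa>0$, equality holds for some $k\le n-2$. By the definition of $L$,
$$
|P(w_i)|\le|w_i|,\qquad|P(w_i)-P(w_j)|\le|w_i-w_j| .
$$
The first inequality gives $|w_i|^n\le|w_i|+\sum_{k\le n-2}|w_i|^k$, whence
$|w_i|<2$. So $u$, given by (\ref{u}), satisfies $u\ge s^*-\log4\ge-\log4$.
The powers of $R$ cancel in (\ref{J}), leaving
\begin{equation}\label{arch}
\frac{\log|J|}M\le4n(\kappa+\log L)-n(4n-5)\,u+C .
\end{equation}

We claim that $\kappa\le(n-1.3)u+C$. As $u$ is bounded below, we may assume
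that $\kappa$ exceeds any given constant. Then $\Pi=P/a_n$ belongs to the
compact set of polynomials $w^n+\sum_{k\le n-2}\gamma_kw^k$ with
$\max|\gamma_k|=1$. Each of these has a critical point which is not a root. By
compactness, $\Pi$ has a critical point $\xi$ with $|\xi|\le C$ and
$|\Pi(\xi)|\ge1/C$.

On the other hand $|\Pi(w_i)|\le2e^{-\kappa}$. For large $\kappa$ it follows
that $|w_i-\xi|\ge1/C$ for every $i$. By fact (a), the monic polynomial
$Q=\Pi'/(n(w-\xi))$, of degree $n-2$, satisfies $|Q(w_i)|\le Ce^{-\kappa}$ for
all but at most $n$ indices. The claim now follows from (\ref{fek2}).

Substituting it in (\ref{arch}), we get $\log|J|/M\le-nu/5+4n\log L+C$. Since
$u\ge s^*-\log4$ and $s^*\ge0$, Lemma~\ref{size} follows. \done

\subsection{Examples}

1. The equation
$$
\frac{dy}{dt}=\frac{y^n-y}{(n-1)\,t}
$$
has the power series solutions $y=\zeta\,(1+ct)^{-1/(n-1)}$, where
$\zeta^{n-1}=1$ and $c\in\C$. They form $n-1$ clusters of depth $1$, so this is
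the model of a symmetric point. If $N$ solutions are divided evenly among the
clusters, then
$$
\frac1M\,v\bigl(f_n^M\Delta^{n-1}\bigr)=-\frac{n-2}{N-1}<0 .
$$
Thus the simplest invariant, $f_n^M\Delta^{n-1}$, can have poles however large
$N$ is. This is why $J$ contains the factor $f_m$.

\medskip
2. Equations of the second kind,
$$
\bigl(y-z(x)\bigr)^k\,y'=B(x,y),\qquad k\ge1,
$$
are also covered, when $z$ is meromorphic and $B$ is a polynomial in $y$ of
degree at most $k+2$, with meromorphic coefficients and
$B(x,z)\not\equiv0$. The unknown $\tilde y=1/(y-z)$ satisfies
$$
\tilde y'=z'\,\tilde y^2-\tilde y^{\,k+2}B(x,z+1/\tilde y),
$$
which is of the form (\ref{ode}) with $n=k+2$. In particular, a polynomial
Li\'enard system $\dot x=y$, $\dot y=-f(x)y-g(x)$ with $g\ne0$ has fewer than
$90$ invariant curves of the form $y=r(x)$ with $r$ rational, whatever the
degrees of $f$ and $g$.

\section{Bernoulli equations}\label{bernoulli}

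The class left aside consists, after centring, of the equations
\begin{equation}\label{bern}
y'=f_ny^n+f_1y .
\end{equation}
If $y_1$ is a nonzero solution, the scaling $y=y_1\tilde y$ gives the separable
equation $\tilde y'=f_ny_1^{n-1}(\tilde y^n-\tilde y)$. These equations
therefore have a linear symmetry in the sense of \cite{ck}, and their solutions
can be counted directly. For polynomial solutions this was done in \cite{cgm}.

For a nonzero solution $y$, the function $U=y^{1-n}$ satisfies the linear
equation $U'=(1-n)(f_1U+f_n)$. Suppose that $k$ distinct functions
$U_1,\dots,U_k$ arise in this way. Then (\ref{bern}) has $k(n-1)+1$ solutions,
counting $y=0$.

Assume $k\ge2$ and put $\varphi=U_2/U_1-1$. This function is not constant,
because $f_n\not\equiv0$. Since the equation for $U$ is linear of first order,
$U_i/U_1=1+c_i\varphi$, with distinct constants $c_i$ and $c_1=0$. Each of
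these functions is an $(n-1)$-th power. So $\varphi$ takes the $k$ values
$\infty,-1/c_2,\dots,-1/c_k$ only with multiplicities divisible by $n-1$.

\case{Case of meromorphic solutions}

Nevanlinna's ramification theorem \cite{hayman} states that if a nonconstant
meromorphic function takes $k$ values only with multiplicities at least $\mu$,
then $k(1-1/\mu)\le2$. Hence $k\le4$ for $n=3$, $k\le3$ for $n=4$, and $k\le2$
for $n\ge5$. In particular there are at most $4n-3$ solutions, which completes
the proof of Theorem~\ref{thm}.

\case{Case of rational solutions}

The Riemann--Hurwitz formula gives the strict inequality $k(1-1/(n-1))<2$.
Hence $k\le3$ for $n=3$, and $k\le2$ for $n\ge4$.

\medskip
All these values are attained. Let $\phi$ take the values
$\infty,e_1,\dots,e_{k-1}$ only with multiplicities divisible by $n-1$, and let
$a$ be a constant different from the $e_i$. The equation
$$
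y'=\frac{\phi'}{(n-1)(\phi-a)}\,(y^n-y)
$$
is solved by $0$, by the $(n-1)$-th roots of unity, and by the $(n-1)$-th roots
of the functions $(a-e_i)/(\phi-e_i)$. One may take $\phi=x^{n-1}$ for any $n$,
and $\phi=(x+1/x)^2$ or $\phi=\wp$ for $n=3$. For $n=4$ one may take
$\phi=\wp'$, where $\wp'^{\,2}=4\wp^3+1$.

\section{Numbers of solutions and discussion}\label{discussion}

The results obtained so far are gathered in Table 1.

\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & $n=3$ & $n=4$ & $n\ge5$\\
\hline
Bernoulli class, rational solutions: maximum & 7 & 7 & $2n-1$\\
Bernoulli class, meromorphic solutions: maximum & 9 & 10 & $2n-1$\\
Any equation, meromorphic solutions: upper bound & 89 & 159 & $10n^2-1$\\
\hline\hline
\multicolumn{4}{c}{Table 1. Number of solutions of (\ref{ode}).}
\end{tabular}
\end{center}

Two consequences may be noted. First, the last row applies to the polynomial
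and the rational solutions of $q(x)y'=p_n(x)y^n+\dots+p_0(x)$, for polynomials
$q,p_0,\dots,p_n$ of any degrees with $q\,p_n\ne0$. Second, Lins Neto
\cite{linsneto} showed that a real Abel equation can have arbitrarily many
limit cycles. If its coefficients are polynomials or trigonometric polynomials,
then at most $89$ of these cycles can be given by quotients of such functions,
since these quotients are meromorphic in $\C$.

The plane cannot be replaced by an arbitrary Riemann surface, because the
equations of sec.~\ref{bernoulli} with rational $\phi$ have infinitely many
algebraic solutions. However, only the genus of the surface has to be paid for.

\begin{theorem}\label{genus}
Let $X$ be a compact Riemann surface of genus $g\ge1$. Let $n\ge3$, and let
$\alpha_0,\dots,\alpha_n$ be meromorphic $1$-forms on $X$, with $\alpha_n\ne0$.
Then $dy=\sum\alpha_ky^k$ has at most $80n^3g$ solutions meromorphic on $X$.
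\end{theorem}

\pf In the Bernoulli class we may assume $k\ge2$. If $\varphi$ has degree $d$,
then $d\ge2$, and the Riemann--Hurwitz formula gives $kd/2\le2d+2g-2$. So
$k\le2g+2$, which is enough.

Otherwise, centre the equation and suppose that $y_1,\dots,y_N$ are distinct
solutions with $N\ge10n^2$. Now $J$ is a differential of order $4nM$, so the
sum of its orders is $4nM(2g-2)$. Let $S$ be the set of points which are not
ordinary. By Lemma~\ref{order} and (\ref{gain}),
$$
|S|\le\tfrac{80}3\,n^2(g-1).
$$

For $x\in X$, let $B_x$ be the $N\times N$ matrix with entries $v_x(y_i-y_j)$
off the diagonal, and $\max_{j\ne i}v_x(y_i-y_j)$ in position $(i,i)$. Almost
all the $B_x$ vanish. At an ordinary point all entries of $B_x$ are equal. At
any point, two solutions in the same class give equal rows, by (\ref{depth}).
So $B_x$ has at most $n+\sum(d_D+1)<3n$ distinct rows. Hence $B=\sum_xB_x$ has
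rank at most $1+3n|S|$.

Principal divisors have degree zero, so $B$ is diagonal, with nonnegative
entries. If its $i$-th diagonal entry were zero, all the functions $y_j-y_i$
with $j\ne i$ would have the same divisor, hence constant ratios. A linear
transformation would then make all $N$ solutions constant. This is impossible,
since they would be $N>n$ roots of a polynomial of degree $n$. So $B$ has rank
$N$, and $N\le1+80n^3(g-1)$. \done

Theorems \ref{thm} and \ref{genus} may be compared with the Mordell problem
over function fields. There, Caporaso's bound \cite{caporaso} for the number of
sections of a non-isotrivial family of curves involves the two genera and the
number of singular fibres. For solutions of (\ref{ode}), the number of singular
points can be dispensed with.

\section{Conclusions}

The number of meromorphic solutions of a first order ODE which is polynomial of
degree $n\ge3$ in the unknown is bounded in terms of $n$ alone, for rational
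and transcendental coefficients alike. This removes the dependence on the
coefficients from the bounds of \cite{gl,g08,bravo}. The reason is that a
single invariant of the linear transformations (\ref{tr}) has no poles once
there are enough solutions. The only singular points at which this is in doubt
are the symmetric ones, and there the equation agrees with a Bernoulli equation
to second order.

Two questions are not settled here. We do not claim that $10n^2$ is optimal:
the true maximum lies between $2n-1$ and $10n^2-1$, and for Abel equations
between $9$ and $89$. Also, the proof uses the fact that $\Psi\,\partial_y$ has
a single pole on the projective $y$-line. Whether a similar bound holds for all
non-Riccati equations $y'=R(x,y)$, with $R$ rational of given degree in $y$, is
left open.

\end{document}
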